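\documentclass[10pt,pra,aps,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{coro}{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Equal antidistinguishability and optimal exclusion codes in General Probabilistic Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many states can be equally antidistinguished in a general probabilistic theory (GPT) with unrestricted effects. Manna and Das Bhowmik showed that this number is at most $d+1$, where $d$ is the affine dimension of the state space. We prove that $d+1$ is attained in every such theory, and by pure states. We then keep the exclusion perfect but let the other probabilities of each outcome vary by a factor $1\pm\epsilon$. The maximum stays $d+1$ for $\epsilon<1/(d+1)$. For $d^{-1/2}\le\epsilon<1/4$ it lies, in every theory, between $\exp(c\epsilon^2d)$ and $\exp(C\epsilon^2\log(1/\epsilon)d)$, with absolute constants $c,C$. In polygonal theories we find all equally antidistinguishable triples of pure states. Finally, we answer the question whether dichotomic measurements suffice for Random Exclusion Codes. They do for all codes on zonoid state spaces, which include the qubit and the even polygons, and for two-letter codes on every regular polygon except the triangle. They do not in general, even when the state space is centrally symmetric.
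\end{abstract}

\maketitle

\section{Introduction}

A measurement that cannot identify a state may still rule one out. This weaker task, \emph{antidistinguishability}, appears in the study of compatible state assignments \cite{CFS} and of the reality of the quantum state \cite{PBR}. Its most symmetric form is \emph{equal} (or uniform) antidistinguishability, in which each outcome eliminates one state and says nothing about the others. Heinosaari and Kerppo \cite{HK} showed that a quantum system of dimension $q$ has at most $q^2$ such states, and that a symmetric informationally complete (SIC) measurement gives $q^2$ mixed ones. Constructions of Lee, Wei and de Wolf for the positive semidefinite rank give $q^2$ states for odd $q$ and $q^2-1$ for even $q$ \cite{LWW}. The real case is treated in \cite{FGPRT}.

General probabilistic theories (GPTs) \cite{Barrett,Plavala} allow one to ask which of these facts depend on Hilbert space. Uniform antidistinguishability was considered in this setting in \cite{HKL}. Recently, Manna and Das Bhowmik \cite{MD} proved that an equally antidistinguishable set has at most $d+1$ elements, where $d$ is the affine dimension of the state space. They attained this bound in the polygon models \cite{JGBB} whose number of vertices is divisible by three. They also computed the success merit of Random Exclusion Codes (RECs) \cite{Bae} in polygon models with dichotomic decoding, building on \cite{HL}, and left open whether more outcomes can help.

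In this work, we first show that the bound $d+1$ is attained by pure states in every theory with unrestricted effects (Theorem~\ref{exact}). We then ask what happens when the non-eliminated states are only nearly equally likely. Our central result (Theorem~\ref{robust}) is that the maximum cardinality becomes exponential in $d$ in every such theory, with an exponent that depends on the theory by at most a factor of order $\log(1/\epsilon)$. The main difficulty is that the exclusion and the normalization of the measurement must both stay exact, on a state space with no symmetry. We next characterize the equally antidistinguishable pure triples in all polygons. Finally, we optimize RECs over all measurements (Theorems~\ref{zonoid} and \ref{polygon}) and give a theory in which dichotomic decoding is not optimal.

Sections~\ref{prelim} and \ref{defs} contain the background and the definitions. The cardinality theorems are proved in Sec.~\ref{general}. Section~\ref{ngon} treats polygon models, and Sec.~\ref{rec} treats exclusion codes. We close with open problems.

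\section{Preliminaries}\label{prelim}

\subsection{General Probabilistic Theory}

\textit{State space---} A state space $\Omega$ is a compact convex set of finite affine dimension $d\ge1$. We regard it as a convex body in $\R^d$. Its extreme points are the pure states.

\textit{Effect space---} An effect is an affine function $\Omega\to[0,1]$, and $u$ is the constant function $1$. Throughout, every effect is allowed, as in classical theory, quantum theory and the polygon models. A measurement is therefore any finite family of nonnegative affine functions with sum $u$. The affine functions on $\Omega$ form a vector space of dimension $d+1$.

\subsection{Tools from convex geometry}

Theorem~\ref{robust} uses the following published results. We write $|\cdot|$ for the volume of a set in its own dimension and for the Euclidean length of a vector. For a Euclidean space $E$ of dimension $\ell$, $B$ is its unit ball and $\sigma$ is the uniform probability measure on its unit sphere.

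\begin{enumerate}
\item[(F1)] \textit{Quotient of subspace theorem} \cite{Milman,AGM}. There is an absolute constant $C_0$ with the following property. For every origin-symmetric convex body $G\subset\R^d$ there are a linear surjection $Q:\R^d\to\R^{d'}$, a subspace $E\subset\R^{d'}$ of dimension $\ell\ge d/2$, and a Euclidean structure on $E$ such that $C_0^{-1}B\subset QG\cap E\subset B$.

\item[(F2)] \textit{Rogers--Shephard and Urysohn inequalities} \cite{RS,AGM}. A convex body $K\subset\R^{d'}$ satisfies $|K-K|\le4^{d'}|K|$ and $|K\cap E|\,|PK|\le2^{d'}|K|$, where $P$ is the orthogonal projection along the subspace $E$. A convex body $A\subset E$ satisfies $\int\max_{z\in A}\ip{\theta}{z}\,d\sigma(\theta)\ge(|A|/|B|)^{1/\ell}$.

\item[(F3)] \textit{Concentration on the sphere} \cite{AGM}. There is an absolute $c_1>0$ such that every $1$-Lipschitz function $F$ on the sphere satisfies $\sigma\{|F-\int F\,d\sigma|>\tau\}\le2e^{-c_1\ell\tau^2}$ for all $\tau\ge0$.

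\item[(F4)] \textit{Convex duality} \cite[Theorems 21.1 and 23.8]{Rock}. Let $U_1,\dots,U_r$ be real concave functions on a convex set $X$, and let $y_0\in X$. (a) If no $y\in X$ has $U_i(y)>U_i(y_0)$ for all $i$, then $y_0$ maximizes $\sum_i\mu_iU_i$ for some $\mu_i\ge0$, not all zero. (b) If $y_0$ maximizes $\sum_i\mu_iU_i$ with all $\mu_i>0$, then there are linear functionals $\Lambda_i$ with $\sum_i\mu_i\Lambda_i=0$ and $U_i(y)\le U_i(y_0)+\Lambda_i(y-y_0)$ on $X$.

\item[(F5)] \textit{Alon's rank bound} \cite{Alon}. There is an absolute $c_2>0$ with the following property. A real $k\times k$ matrix with unit diagonal and other entries of modulus at most $\epsilon$, where $k^{-1/2}<\epsilon<1/4$, has rank at least $c_2\log k/(\epsilon^2\log(1/\epsilon))$.
\end{enumerate}

\section{Antidistinguishability}\label{defs}

\begin{definition}[Equal antidistinguishability \cite{HK,MD}]
States $\omega_1,\dots,\omega_k$, $k\ge2$, are equally antidistinguishable if some measurement $\{g_i\}_{i=1}^k$ satisfies $g_i(\omega_j)=(1-\delta_{ij})/(k-1)$.
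\end{definition}

\begin{definition}[$\epsilon$-equal antidistinguishability]
Let $0\le\epsilon<1$. States $\omega_1,\dots,\omega_k$ are $\epsilon$-equally antidistinguishable if there are a measurement $\{g_i\}_{i=1}^k$ and numbers $\pi_i>0$ such that
\begin{equation}\label{epsdef}
g_i(\omega_i)=0,\qquad |g_i(\omega_j)-\pi_i|\le\epsilon\pi_i\quad(j\ne i).
\end{equation}
We write $\kappa_\epsilon(\Omega)$ for the largest such $k$.
\end{definition}

Such states are distinct, and no $g_i$ is the zero effect. They are thus strongly antidistinguishable in the sense of \cite{MD}.

\begin{obs}
The two definitions agree for $\epsilon=0$. Indeed, normalization gives $\sum_{i\ne j}\pi_i=1$ for every $j$, so all $\pi_i$ equal $1/(k-1)$.
\end{obs}

\begin{obs}\label{rank}
Under \eqref{epsdef}, the matrix $M_{ij}=(u-g_i/\pi_i)(\omega_j)$ has unit diagonal and other entries of modulus at most $\epsilon$. Its rows are evaluations of affine functions, so its rank is at most $d+1$.
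\end{obs}

\section{General Results}\label{general}

\begin{thm}\label{exact}
Let $\Omega$ have affine dimension $d$. For every $2\le k\le d+1$ there are $k$ equally antidistinguishable pure states. Moreover, $\kappa_\epsilon(\Omega)=d+1$ for all $0\le\epsilon<1/(d+1)$.
\end{thm}

\begin{proof}
We maximize a determinant, as in Auerbach's lemma. For $k=d+1$ this is the classical argument that a simplex of maximal volume in a convex body has a homothet of ratio $-d$ containing the body; see, e.g., \cite{LZ}.

Choose linearly independent affine functions $\phi_1=u,\phi_2,\dots,\phi_k$, and put $V(\omega_1,\dots,\omega_k)=\det[\phi_a(\omega_j)]$. This function is alternating and not identically zero, so its maximum over $\Omega^k$ is positive. It is affine in each argument, so the maximum is attained at pure states $\omega_1,\dots,\omega_k$. Define the affine functions
\[
\lambda_i(\omega)=\frac{V(\omega_1,\dots,\omega_{i-1},\omega,\omega_{i+1},\dots,\omega_k)}{V(\omega_1,\dots,\omega_k)} .
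\]
Then $\lambda_i(\omega_j)=\delta_{ij}$, and $\lambda_i\le1$ on $\Omega$ by maximality. Cramer's rule gives $\phi_a(\omega)=\sum_i\lambda_i(\omega)\phi_a(\omega_i)$. For $a=1$ this reads $\sum_i\lambda_i=u$. Hence
\begin{equation}\label{gi}
g_i=\frac{u-\lambda_i}{k-1}
\end{equation}
is a measurement, and $g_i(\omega_j)=(1-\delta_{ij})/(k-1)$.

Conversely, let $\epsilon<1/(d+1)$ and suppose $k\ge d+2$ in \eqref{epsdef}. A principal submatrix of $M$ of order $d+2$ is strictly diagonally dominant, hence invertible. This contradicts Observation~\ref{rank}.
\end{proof}

The following corollary settles, in every dimension and without SIC measurements, the existence question raised in \cite{HK}.

\begin{coro}
A quantum system of dimension $q$ has $k$ equally antidistinguishable pure states if and only if $2\le k\le q^2$. The $k\times k$ matrix $(1-\delta_{ij})$ has complex positive semidefinite rank $\lceil\sqrt k\,\rceil$ for every $k\ge2$.
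\end{coro}

\begin{proof}
Apply Theorem~\ref{exact} with $d=q^2-1$. This also factorizes the matrix with positive semidefinite matrices of size $\lceil\sqrt k\,\rceil$. The matrix is invertible, so factors of size $q$ require $q^2\ge k$.
\end{proof}

\begin{example}
The threshold $1/(d+1)$ cannot be raised for even $d$. In the unit ball of $\R^d$, inscribe two centred regular simplices in orthogonal subspaces of dimension $d/2$. Their $d+2$ vertices $\omega_i$ give the measurement $g_i(\omega)=(1-\ip{\omega_i}{\omega})/(d+2)$. For $j\neq i$, the value $(d+2)g_i(\omega_j)$ is $1$ or $1+2/d$. So \eqref{epsdef} holds with $\epsilon=1/(d+1)$.
\end{example}

For larger $\epsilon$ the linear bound fails in every theory of large dimension.

\begin{thm}\label{robust}
There are absolute constants $c,C>0$ such that every state space $\Omega$ of affine dimension $d$ satisfies
\begin{align}
\log\kappa_\epsilon(\Omega)&\ge c\,\epsilon^2d &&(0\le\epsilon<1),\label{lower}\\
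\log\kappa_\epsilon(\Omega)&\le C\,\epsilon^2\log(1/\epsilon)\,d &&(d^{-1/2}\le\epsilon<1/4).\label{upper}
\end{align}
\end{thm}

For \eqref{lower}, we find a section of an affine image of $\Omega$ in which the extreme points in random directions are nearly orthogonal to the other directions. The supporting functionals of the section must then be extended to the whole body so that they add up to a constant. This is what dictates the choice of the section. We need three lemmas.

\begin{lemma}\label{section}
There is an absolute $w>0$ with the following property. Every $\Omega$ has an affine image $K\subset\R^{d'}$, $d'\le d$, and a Euclidean subspace $E\subset\R^{d'}$ of dimension $\ell\ge d/2$, such that all sections $K\cap(y+E)$ have diameter at most $1$, and for some $y^*\in K$
\[
\int\max\{\ip{\theta}{z}:z\in E,\ y^*+z\in K\}\,d\sigma(\theta)\ge w .
\]
\end{lemma}

\begin{proof}
Apply (F1) to $\Omega-\Omega$. Put $K=Q\Omega$ and $G=K-K$, and extend the Euclidean structure of $E$ to $\R^{d'}$. The diameter bound follows from $G\cap E\subset B$. We compare the sections of $K$ and $G$ by a standard volume argument (cf.\ \cite{Rudelson}). By (F2), Fubini's theorem and $|PK|\le|PG|$,
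\[
|G\cap E|\,|PG|\le8^d|K|\le8^d\,|PG|\,\max_y|K\cap(y+E)| .
\]
Since $d\le2\ell$, some section has volume at least $(64C_0)^{-\ell}|B|$. Urysohn's inequality gives the claim with $w=1/(64C_0)$.
\end{proof}

States of $K$ lift to $\Omega$, and measurements on $K$ pull back to $\Omega$. Hence $\kappa_\epsilon(\Omega)\ge\kappa_\epsilon(K)$. On the closed convex set $X=K+E$ define, for unit vectors $\theta\in E$,
\[
U_\theta(y)=\max\{\ip{\theta}{z}:z\in E,\ y+z\in K\}.
\]
Each $U_\theta$ is concave and upper semicontinuous, is nonnegative on $K$, and satisfies
\begin{equation}\label{shift}
U_\theta(y+z)=U_\theta(y)-\ip{\theta}{z}\qquad(z\in E).
\end{equation}
For $y\in K$, the map $\theta\mapsto U_\theta(y)$ is $1$-Lipschitz. Put $\gamma=1/(2d+2)$. The next lemma adapts Greenberg's theorem on supermajority voting \cite{Greenberg}, with the directions $\theta$ as voters.

\begin{lemma}\label{centre}
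There is $y_0\in K$ such that $\sigma\{\theta:U_\theta(y)\le U_\theta(y_0)\}\ge\gamma$ for every $y\in X$.
\end{lemma}

\begin{proof}
Say that $y\in X$ beats $y'\in K$ if $U_\theta(y)>U_\theta(y')$ on a set of measure greater than $1-\gamma$. For $x\in K$, let $O_x$ be the set of points of $K$ beaten by some point of $x+E$. It is open in $K$, by upper semicontinuity and Fatou's lemma.

If the claim fails, the sets $O_x$ cover $K$. Take a finite subcover $\{O_{x_i}\}$ and a subordinate partition of unity $\{\chi_i\}$. By Brouwer's theorem, $y\mapsto\sum_i\chi_i(y)x_i$ has a fixed point $y'$. By Carath\'eodory's theorem, after relabelling, $y'=\sum_{i=0}^dt_ix_i$ is a convex combination in which each $x_i$ has a translate $x_i+z_i$, $z_i\in E$, that beats $y'$.

The inequalities $U_\theta(x_i+z_i)>U_\theta(y')$ then hold simultaneously on a set of measure greater than $1-(d+1)\gamma=1/2$. On this set, concavity gives $U_\theta(y'+\bar z)>U_\theta(y')$, where $\bar z=\sum_it_iz_i$. By \eqref{shift}, this means $\ip{\theta}{\bar z}<0$. But that inequality holds on a set of measure at most $1/2$.
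\end{proof}

We fix this $y_0$. Call a finite list of directions \emph{balanced} if $y_0$ maximizes $\sum_i\mu_iU_{\theta_i}$ on $X$ for some $\mu_i\ge0$, not all zero. The following proof uses the sampling argument from randomized linear programming \cite{Clarkson,GW}.

\begin{lemma}\label{sample}
A list of $r=4(d+1)^2$ independent uniform directions is balanced with probability at least $1/2$.
\end{lemma}

\begin{proof}
For a finite list $T$ of directions put
\[
v(T)=\max_{y\in X}\min_{\theta\in T}\Phi_\theta(y),\qquad \Phi_\theta(y)=U_\theta(y)-U_\theta(y_0)-|y-y_0|^2 .
\]
The function being maximized is upper semicontinuous and strictly concave, and tends to $-\infty$ at infinity. It therefore has a unique maximizer $y_T$. Also $v(T)\ge0$.

Suppose some $y$ has $U_\theta(y)>U_\theta(y_0)$ for all $\theta\in T$. By concavity, a short step from $y_0$ towards $y$ shows that $v(T)>0$. So by (F4a), $v(T)=0$ implies that $T$ is balanced.

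At most $d+1$ entries of a list $T$ have the property that deleting them increases $v$. Suppose $d+2$ did, and let $\tau>v(T)$ be the least of the increased values. The convex sets $\{y\in X:\Phi_\theta(y)\ge\tau\}$, $\theta\in T$, have empty intersection. By Helly's theorem, so do some $d+1$ or fewer of them. One of the $d+2$ entries is not among these, and deleting it leaves a value below $\tau$. This is a contradiction.

Let $T_j$ consist of the first $j$ random directions. By symmetry, $\Pr[v(T_{r+1})<v(T_r)]\le(d+1)/(r+1)$. Now condition on a list $T_r$ with $v(T_r)>0$. By Lemma~\ref{centre}, with probability at least $\gamma$ the next direction has $U_\theta(y_{T_r})\le U_\theta(y_0)$. Then $\Phi_\theta(y_{T_r})\le0$, and uniqueness of the maximizer gives $v(T_{r+1})<v(T_r)$. Hence
\[
\Pr[v(T_r)>0]\le\frac{d+1}{\gamma(r+1)}<\frac12 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{robust}]
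Since $\kappa_\epsilon\ge d+1$, the bound \eqref{upper} follows from Observation~\ref{rank} and (F5). For \eqref{lower}, put
\[
p=2\exp(-c_1\ell\epsilon^2w^2/16),\qquad t=\big\lfloor 1/(2r\sqrt p)\big\rfloor ,
\]
and assume first that $t\ge1$. Then $2p<\gamma$. By (F3), a $1$-Lipschitz function is within $\epsilon w/4$ of its mean outside a set of measure $p$.

\textit{The section through $y_0$ is wide.} Let $W(y)=\int U_\theta(y)\,d\sigma$, so that $W(y^*)\ge w$. By Lemma~\ref{centre} and $2p<\gamma$, some $\theta$ satisfies
\[
W(y_0)+w/4\ge U_\theta(y_0)\ge U_\theta(y^*)\ge 3w/4 .
\]
So $W(y_0)\ge w/2$, and $U_\theta(y_0)\ge w/4$ outside a set of measure $p$.

\textit{Choice of the states.} Let $z(\theta)$ attain the maximum defining $U_\theta(y_0)$. It is the gradient of a support function, so it is unique for almost every $\theta$ and measurable. Also $|z(\theta)|\le1$. Draw $t$ independent lists of $r$ directions, and write $U_i=U_{\theta_i}$ and $z_i=z(\theta_i)$. For $i\ne j$, the direction $\theta_i$ is independent of $z_j$. Hence, except with probability $(tr)^2p\le1/4$,
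\begin{equation}\label{good}
U_i(y_0)\ge w/4,\qquad|\ip{\theta_i}{z_j}|\le\epsilon w/4\qquad\text{for all }i\ne j .
\end{equation}
By Lemma~\ref{sample}, with probability at least $1/2$, at least $t/2$ of the lists are balanced. Fix a draw for which both events occur, and add the weighted sums of the balanced lists. We obtain an index set $I$ with $|I|\ge t/2$ and weights $\mu_i>0$ such that $y_0$ maximizes $\sum_{i\in I}\mu_iU_i$ on $X$. Our states are $\omega_i=y_0+z_i\in K$, $i\in I$.

\textit{Choice of the measurement.} Take $\Lambda_i$ from (F4b), and define
\[
g_i(y)=\frac{\mu_i}{Z}\big[U_i(y_0)+\Lambda_i(y-y_0)\big],\qquad Z=\sum_{i\in I}\mu_iU_i(y_0)>0 .
\]
On $K$ we have $g_i\ge\mu_iU_i/Z\ge0$. Since $\sum_i\mu_i\Lambda_i=0$, we have $\sum_ig_i=u$. Apply the inequality in (F4b) at $y_0\pm z$ with $z\in E$. By \eqref{shift}, it gives $\Lambda_i(z)=-\ip{\theta_i}{z}$. Therefore
\[
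g_i(\omega_j)=\frac{\mu_i}{Z}\big[U_i(y_0)-\ip{\theta_i}{z_j}\big].
\]
This vanishes for $j=i$. By \eqref{good}, condition \eqref{epsdef} holds with $\pi_i=\mu_iU_i(y_0)/Z$.

\textit{Counting.} We have shown that $\kappa_\epsilon\ge t/2\ge1/(8r\sqrt p)$. The bound $\kappa_\epsilon\ge1/(8r\sqrt p)$ is trivial if $t=0$. In all cases, then,
\[
46(d+1)^2\,\kappa_\epsilon\ge\exp(c_1w^2\epsilon^2d/64).
\]
By Theorem~\ref{exact}, $\kappa_\epsilon\ge d+1\ge2$, so the left side is at most $\kappa_\epsilon^9$. This proves \eqref{lower}.
\end{proof}

Unlike in Theorem~\ref{exact}, the states here cannot always be pure, since a simplex has only $d+1$ pure states.

\section{Antidistinguishability in Polygonal Model}\label{ngon}

Up to an affine change of coordinates, the $n$-gon model has pure states $\omega_j=(\cos\frac{2\pi j}n,\sin\frac{2\pi j}n)$, $j\in\mathbb Z_n$. By Theorem~\ref{exact}, $\kappa_0=3$ for every $n$. The extremal sets of pure states can be listed, which extends the trines of \cite{MD} to all $n$.

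\begin{thm}\label{triples}
Let three distinct pure states divide the boundary of the $n$-gon into arcs of $n_1,n_2,n_3$ edges. They are equally antidistinguishable if and only if $|n_a-n_b|\le1$ for all $a,b$.
\end{thm}

\begin{proof}
An affine function on the plane is determined by its values at the three states. So the only candidate measurement is \eqref{gi} with $k=3$, where the $\lambda_i$ are the barycentric coordinates. It is valid exactly when each $\lambda_i$ attains its maximum over the polygon at the $i$th state.

Now $\lambda_i$ is proportional to the signed distance from the chord through the other two states. Suppose the $i$th state splits the arc over this chord into $n_a$ and $n_b$ edges. The distance is largest at the vertices nearest the midpoint of the arc. The $i$th state is such a vertex exactly when $|n_a-n_b|\le1$.
\end{proof}

\section{Random Exclusion Codes}\label{rec}

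In an $(L,m)$ REC \cite{Bae}, Alice encodes a uniformly random word $x\in\{1,\dots,m\}^L$ in one state. Bob receives a uniformly random position $y$ and performs a measurement $\{f^y_a\}_{a=1}^m$. He succeeds if his outcome differs from $x_y$. With the best encoding, the success merit is
\begin{equation}\label{merit}
\mathcal S=1-\frac1{Lm^L}\sum_x\min_{\omega\in\Omega}\sum_{y=1}^Lf^y_{x_y}(\omega).
\end{equation}
We write $\mathcal S^{\max}$ for its maximum over all measurements. A measurement is \emph{dichotomic} if it has at most two nonzero effects. For $L=2$ and measurements $\{f_a\},\{g_b\}$,
\[
\mathcal S=1-\frac{\Delta}{2m^2},\qquad\Delta=\sum_{a,b}\delta(f_a,g_b),\qquad\delta(f,g)=\min_\omega(f+g)(\omega).
\]

We first restate the dichotomic optimum of \cite{HL,MD} in a form valid for any theory. Let $\|f\|=\max f-\min f$, a norm on the affine functions modulo constants, and let
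\[
J(\Omega)=\max_{\|f\|,\|g\|\le1}\tfrac12\big(\|f+g\|+\|f-g\|\big).
\]

\begin{lemma}\label{dich}
The least value of $\Delta$ over dichotomic measurements is $4-2J(\Omega)$.
\end{lemma}

\begin{proof}
For $\{f,u-f\}$ and $\{g,u-g\}$, each padded with $m-2$ zero effects,
\[
\Delta=4-\|f+g\|-\|f-g\|+(m-2)(2-\|f\|-\|g\|).
\]
The last term is nonnegative. By convexity, $J$ is attained with $\|f\|=\|g\|=1$. Adding constants turns such $f,g$ into effects.
\end{proof}

Every normed space of dimension at least two has unit vectors with $\|f\pm g\|\ge\sqrt2$ \cite{GL}. Hence $J(\Omega)\ge\sqrt2$ whenever $d\ge2$. For the $n$-gon, the values $J_n$ obtained in \cite{HL,MD} are as follows. For $n\equiv0\pmod8$, $J_n=\sqrt2$. For $n\equiv4\pmod 8$, $J_n=\sqrt2\sec(\pi/n)$. For odd $n$,
\begin{equation}\label{Jn}
J_n=J_{2n}=\cos\frac{\pi t}n+\sec\frac\pi{2n}\,\sin\frac{\pi t}n,\qquad t=\text{the integer nearest to }n/4 .
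\end{equation}

\subsubsection{Results of even $n$-gon and other zonoids}

A body $\Omega$ centred at the origin is a \emph{zonoid} if its support function has the form $h(v)=\int|\ip v\xi|\,d\nu(\xi)$ for a finite positive measure $\nu$. Euclidean balls, cubes and all centrally symmetric planar bodies are zonoids \cite{Bolker}.

\begin{thm}\label{zonoid}
If $\Omega$ is a zonoid, dichotomic measurements are optimal for every $(L,m)$ REC, and
\begin{equation}\label{zon}
\mathcal S^{\max}=1-\frac1m+\frac1{2L}\max_{h(v_y)\le1}\mathbb E\,h\Big(\sum_{y=1}^L\eta_yv_y\Big).
\end{equation}
Here the $\eta_y$ are independent, equal $+1$ and $-1$ with probability $1/m$ each, and are $0$ otherwise.
\end{thm}

\begin{proof}
A measurement has effects $f_a(\omega)=p_a-\ip{v_a}\omega$, with $h(v_a)\le p_a$, $\sum_ap_a=1$ and $\sum_av_a=0$. In these terms, \eqref{merit} becomes
\begin{equation}\label{meritv}
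\mathcal S=1-\frac1m+\frac1{Lm^L}\sum_xh\Big(\sum_yv^y_{x_y}\Big).
\end{equation}

Let $\beta,t_1,\dots,t_m$ be real with $\sum_at_a=0$, and put $t=\frac12\sum_a|t_a|$. We claim that
\[
\sum_a|\beta+t_a|\le(m-2)|\beta|+2\max(|\beta|,t).
\]
By symmetry take $\beta\ge0$. The left side equals $m\beta+2\sum_a(-t_a-\beta)_+$. This is at most $m\beta+2(t-\beta)_+$, because the negative $t_a$ add up to $-t$. The claim follows.

Suppose also that $t_a=0$ whenever $p_a=0$. Summing over $p_a>0$, we have
\[
2\max(|\beta|,t)\le2\sum_ap_a\max\Big(|\beta|,\frac{|t_a|}{2p_a}\Big)=\sum_ap_a\Big(\Big|\beta+\frac{t_a}{2p_a}\Big|+\Big|\beta-\frac{t_a}{2p_a}\Big|\Big).
\]
Set $\beta=\ip b\xi$ and $t_a=\ip{v_a}\xi$, and integrate over $\nu$. For every vector $b$ we get
\[
\sum_ah(b+v_a)\le\sum_ap_a\Big[h\Big(b+\frac{v_a}{2p_a}\Big)+h\Big(b-\frac{v_a}{2p_a}\Big)+(m-2)h(b)\Big].
\]
The bracket is the corresponding sum for the dichotomic measurement with effects $\frac12(1\mp\ip{v_a/p_a}\omega)$. This measurement is valid since $h(v_a/p_a)\le1$.

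Take $b$ to be the contribution of the other $L-1$ measurements in \eqref{meritv}, and sum over their letters. It follows that one of these dichotomic measurements does at least as well as $\{f_a\}$. Replacing the $L$ measurements in turn gives \eqref{zon}.
\end{proof}

For the qubit and $L=2$, Ref.~\cite{Bae} found the optimum among dichotomic measurements, and supported its optimality among all measurements numerically for $m=3$. The case $m=2$ is that of random access codes \cite{ALMO}. Theorem~\ref{zonoid} gives a proof for all $m$.

\begin{coro}
For a qubit, $L\le3$ and any $m\ge2$,
\[
\mathcal S^{\max}=1-\frac1m+\frac1{2L}\sum_{j=1}^L\binom Lj\Big(\frac2m\Big)^j\Big(1-\frac2m\Big)^{L-j}\sqrt j .
\]
For $L=2$ this is $1-(2-\sqrt2)/m^2$, and every theory with $d\ge2$ does at least as well.
\end{coro}

\begin{proof}
Condition on which $\eta_y$ are nonzero, and let $j$ be their number. The mean square length of $\sum_y\eta_yv_y$ is at most $j$, so its mean length is at most $\sqrt j$. Orthonormal $v_y$ give equality. The last claim follows from Lemma~\ref{dich} and $J\ge\sqrt2$.
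\end{proof}

The zonoid hypothesis cannot be weakened to central symmetry.

\begin{example}\label{counter}
Let $t_1,t_2,t_3\in\R^2$ be unit vectors at mutual angles $2\pi/3$. Let $\Omega\subset\R^2\times\R^2$ be the convex hull of the unit ball of $\R^4$ and the points $\pm(t_a,t_b)$. Since $\Omega$ is centrally symmetric, it has at most two perfectly distinguishable states, like a qubit. The measurements
\[
f_a(\xi,\xi')=\tfrac13(1-\ip{t_a}\xi),\qquad g_b(\xi,\xi')=\tfrac13(1-\ip{t_b}{\xi'})
\]
satisfy $f_a=g_b=0$ at the state $(t_a,t_b)$. So the $(2,3)$ REC is won with certainty.

Dichotomic measurements cannot do this. Otherwise $J=2$, so there are $v,v'$ with $h(v),h(v')\le1$ and states $\omega,\omega'$ with $\ip{v+v'}\omega=\ip{v-v'}{\omega'}=2$. Then $\ip v{\omega+\omega'}=\ip{v'}{\omega-\omega'}=2$. As $\Omega$ contains the unit ball, $|v|,|v'|\le1$, and so $|\omega\pm\omega'|\ge2$. All states have length at most $\sqrt2$. By the parallelogram law, $\omega$ and $\omega'$ are orthogonal and of length $\sqrt2$. But the only states of that length are the $\pm(t_a,t_b)$, whose inner products are $\pm2$, $\pm\frac12$ and $\pm1$.
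\end{example}

\subsubsection{Results of odd $n$-gon}

Odd polygons are not zonoids and need a separate argument. In this subsection $n$ is odd, and
\[
c=\cos\frac\pi n,\qquad s=\sin\frac\pi{2n},\qquad\lambda=1+\frac1c,\qquad e_j(\omega)=\frac{c+\ip{\omega_j}\omega}{1+c},\qquad\bar e_j=u-e_j .
\]
The extreme effects are $0,u,e_j,\bar e_j$. The $e_j$ span the extreme rays of the cone of nonnegative affine functions \cite{JGBB}.

\begin{lemma}\label{extreme}
An extreme measurement that is not dichotomic has exactly three nonzero effects, of the form $\alpha_ae_{j_a}$, where
\begin{equation}\label{triple}
\sum_a\alpha_a\omega_{j_a}=0,\qquad\sum_a\alpha_a=\lambda,\qquad\frac{\lambda s}{1+s}\le\alpha_a\le1 .
\end{equation}
We call such a measurement a triple.
\end{lemma}

\begin{proof}
For each nonzero effect, take the linear span of the smallest face of the cone containing it. These spans are linearly independent, since a linear relation would give a two-sided perturbation of the measurement. The cone is three-dimensional, so there are exactly three nonzero effects, lying on distinct extreme rays. Normalization gives the two equalities, and $e_j(\omega_j)=1$ gives $\alpha_a\le1$.

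The vectors $\alpha_a\omega_{j_a}$ are the sides of a nondegenerate triangle of perimeter $\lambda$. Its angles $A_1,A_2,A_3$ are odd multiples of $\pi/n$. By the law of sines,
\[
\frac{\alpha_1}{\lambda-\alpha_1}=\frac{\sin(A_1/2)}{\cos((A_2-A_3)/2)}\ge s ,
\]
and likewise for the other two sides.
\end{proof}

\begin{thm}\label{polygon}
For every $n\ge4$, even or odd, and every $m\ge2$, the optimum of the $(2,m)$ REC in the $n$-gon over all measurements is
\[
\mathcal S^{\max}=1-\frac{2-J_n}{m^2},
\]
and dichotomic measurements attain it. For $n=3$ and $m\ge3$, $\mathcal S^{\max}=1$, whereas dichotomic measurements give only $1-1/(2m^2)$.
\end{thm}

\begin{proof}
Even $n$ is covered by Theorem~\ref{zonoid} and Lemma~\ref{dich}. For $n=3$ we have $J_3=3/2$, while using $\{e_0,e_1,e_2\}$ for both positions gives $\Delta=0$.

Let $n\ge5$ be odd and $m\ge3$. We must show that $\Delta\ge4-2J_n$. Since $\Delta$ is concave in each measurement, we may take both to be extreme. By Lemmas~\ref{dich} and \ref{extreme}, we may assume that the first is a triple $\{\alpha_ae_{j_a}\}$. If the second is $\{u\}$, then $\Delta\ge3$. Two cases remain:
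\begin{enumerate}
\item[(T)] the second measurement is a triple $\{\beta_be_{k_b}\}$;
\item[(D)] the second measurement is $\{e_k,\bar e_k\}$.
\end{enumerate}
We drop the nonnegative terms of $\Delta$ that involve zero effects. For effects $f,g$ and $0\le\alpha\le1$ we have $\alpha f+g\ge\alpha(f+g)$, and so
\begin{equation}\label{scale}
\delta(\alpha f,g)\ge\alpha\,\delta(f,g).
\end{equation}

\textit{The case $n\ge11$.} Put $\psi(\alpha)=\sqrt{1+\alpha^2}$ and $R=\sum_a\psi(\alpha_a)$. The polygon lies in the unit disk, so
\[
\delta(\alpha e_j,e_k)\ge\frac{c\alpha+c-|\alpha\omega_j+\omega_k|}{1+c},\qquad
\delta(\alpha e_j,\bar e_k)\ge\frac{c\alpha+1-|\alpha\omega_j-\omega_k|}{1+c}.
\]
In case (T), the Cauchy--Schwarz inequality and \eqref{triple} give $\sum_b\beta_b|\alpha\omega_j+\omega_{k_b}|\le\lambda\psi(\alpha)$. Using \eqref{scale} to extract $\beta_b$, we obtain
\[
\Delta\ge\sum_a\Big(1+\alpha_a-\frac{\psi(\alpha_a)}c\Big)=4-\frac{R-1}c .
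\]
In case (D), $|\alpha\omega_j+\omega_k|+|\alpha\omega_j-\omega_k|\le2\psi(\alpha)$ gives $\Delta\ge5-2R/(1+c)$. This exceeds the previous bound by $(1-c)(R-1-c)/(c+c^2)\ge0$. It therefore suffices to prove that $R\le1+2cJ_n$.

Suppose $0\le\rho\le\lambda s/(1+s)$ and $\rho\le1/c-\rho\le1$. By \eqref{triple}, the vector $(\alpha_a)$ is majorized by $(1,1/c-\rho,\rho)$. Since $\psi$ is convex,
\[
R\le\sqrt2+\psi(1/c-\rho)+\psi(\rho).
\]
For $n=11$, take $\rho=0.254$. Then $R<3.720$, while $1+2cJ_{11}>3.721$ by \eqref{Jn}.

For $n\ge13$ we have $s<0.121$ and $c=1-2s^2$. So $1/c\le1+s/4$, and we may take $\rho=7s/4$. Using $\sqrt{x+y}\le\sqrt x+y/(2\sqrt x)$,
\[
R\le\sqrt2+\psi(1-3s/2)+\psi(7s/4)\le1+2\sqrt2-1.06\,s+2.33\,s^2<1+2\sqrt2\,(1-2s^2).
\]
The right side is at most $1+2cJ_n$, because $J_n\ge\sqrt2$.

\textit{The cases $n=7,9$.} Let $t\in\{0,\dots,(n-1)/2\}$ be the cyclic distance between $j$ and $k$. The vector $\omega_j+\omega_k$ has length $2\cos(\pi t/n)$. It points at a vertex for even $t$ and at the midpoint of an edge for odd $t$. The vector $\omega_j-\omega_k$ has length $2\sin(\pi t/n)$ and, for $t\neq0$, makes the angle $\pi/(2n)$ with the nearest vertex. Hence
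\[
\delta_t:=\delta(e_j,e_k)=\frac2{1+c}\begin{cases}c-c\cos(\pi t/n),&t\text{ even},\\ c-\cos(\pi t/n),&t\text{ odd},\end{cases}
\qquad
\bar\delta_t:=\delta(e_j,\bar e_k)=1-\sec\frac\pi{2n}\sin\frac{\pi t}n .
\]
Rounded down, the values for $t=0,1,\dots$ are
\[
\begin{array}{c|l|l|c}
n&\delta_t&\delta_t+\bar\delta_t&\lambda\\\hline
7&0,\ 0,\ .3568,\ .7137&1,\ .5549,\ .5549,\ .7137&2.109\\
9&0,\ 0,\ .2266,\ .4533,\ .8006&1,\ .6527,\ .5739,\ .5739,\ .8006&2.064
\end{array}
\]
By \eqref{Jn}, $4-2J_7<1.150$ and $4-2J_9<1.163$.

In case (D), \eqref{scale} gives $\Delta\ge\lambda\min_t(\delta_t+\bar\delta_t)$. This exceeds $1.170$ for $n=7$ and $1.184$ for $n=9$.

For case (T), the table shows that $\delta_t\ge A-A'\cos(2\pi t/n)$ for all $t$, with $(A,A')=(0.262,0.422)$ for $n=7$ and $(0.274,0.358)$ for $n=9$. By \eqref{scale} and \eqref{triple},
\[
\Delta\ge\sum_{a,b}\alpha_a\beta_b\big(A-A'\ip{\omega_{j_a}}{\omega_{k_b}}\big)=A\lambda^2 .
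\]
This exceeds $1.165$ for $n=7$ and $1.167$ for $n=9$.

\textit{The case $n=5$.} Let $\varphi=(\sqrt5-1)/2$, so that $\varphi+\varphi^2=1$ and $4-2J_5=3\varphi^2$. On $\omega_0,\dots,\omega_4$, the effect $e_0$ takes the values $(1,\varphi,0,0,\varphi)$. Every triple is a rotation of $\{e_0,\varphi e_2,\varphi e_3\}$, and we take this as the first measurement. Put $F(g)=\delta(e_0,g)+\delta(\varphi e_2,g)+\delta(\varphi e_3,g)$. Minimizing over the five vertices gives
\[
\begin{array}{c|ccc}
k&F(e_k)&F(\varphi e_k)&F(\bar e_k)\\\hline
0&2\varphi^2&2\varphi^2&1\\
\pm1&\varphi^2&\varphi^2&2\varphi^2\\
\pm2&\varphi&\varphi^2&1
\end{array}
\]
In case (T), each of the three effects of the second measurement contributes at least $\varphi^2$. In case (D), its two effects contribute at least $\varphi^2$ and $2\varphi^2$. So $\Delta\ge3\varphi^2$ in both cases.
\end{proof}

\begin{obs}
For $m=3$ and $n\ge4$, Theorem~\ref{polygon} gives $\mathcal S^{\max}=(7+J_n)/9$. The lower bounds of \cite{MD} are thus the true optima.
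\end{obs}

\begin{table}[h]
\caption{Main results, compared with Ref.~\cite{MD}.}\label{summary}
\begin{tabular}{lll}
\hline
\textbf{Quantity}&\textbf{Ref.~\cite{MD}}&\textbf{This work}\\\hline
Largest equally antidistinguishable set&at most $d+1$&exactly $d+1$, with pure states\\
Largest $\epsilon$-equally antidistinguishable set&not considered&$e^{c\epsilon^2d}$ to $e^{C\epsilon^2\log(1/\epsilon)d}$ (Theorem~\ref{robust})\\
Pure triples in the $n$-gon&trines, for $3\mid n$&all triples, for all $n$\\
REC in the $n$-gon&$(2,3)$, dichotomic decoding&$(2,m)$, all measurements\\
Dichotomic decoding in GPTs&open&optimal for zonoids, not in general\\\hline
\end{tabular}
\end{table}

\section{Conclusion}

With unrestricted effects, the size of the largest equally antidistinguishable set depends only on the affine dimension and equals $d+1$. When the non-eliminated states need only be nearly equally likely, the maximum is exponential in $d$, at nearly the same rate in all theories. We also found the optimal two-letter exclusion codes in all polygon models, and showed that the sufficiency of dichotomic decoding holds for zonoids but not for all centrally symmetric theories. Table~\ref{summary} collects these results.

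Several questions remain. The bounds in Theorem~\ref{robust} differ by the factor $\log(1/\epsilon)$ that comes from Alon's theorem, and we have not closed this gap. Our construction does not control the outcome weights $\pi_i$, and it would be interesting to know whether they can be made equal. For RECs, odd polygons with words of length $L\ge3$ are still open. So is the existence of a three-dimensional analogue of Example~\ref{counter}.

\end{document}
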